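# Erdős–Szekeres-type statements: the optimal exponent in dimension 1 and the complexity in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every long sequence of real numbers has a long monotone subsequence. Generalizing this fact, Bukh and Matoušek call a finite set $\mathbf\Phi$ of semialgebraic predicates *Erdős–Szekeres* if every long sequence of points has a long subsequence on which one of the predicates holds everywhere. For points on the line, they proved that the corresponding Ramsey function is at most $2^{2^{Cn}}$ with $C=C(\mathbf\Phi)$, and that the Erdős–Szekeres property is decidable.

We sharpen both theorems. First, we find the optimal constant in the top exponent. For predicates of degree $D\ge2$ it equals $2\log_2\gamma_D=2\log_2D+O(1)$, where $\gamma_D$ is the growth rate of an elementary extremal function. It does not depend on the arity, the number of polynomials, or their coefficients. For quadratic predicates the largest Ramsey function is $2^{\Theta(16^n)}$. Second, the Erdős–Szekeres property can be decided in polynomial time for every fixed dimension and arity. When these are part of the input, it is complete for the universal theory of the reals.

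## 1. Introduction

**Background.** A *$d$-dimensional $k$-ary semialgebraic predicate* $\Phi(\mathbf x_1,\dots,\mathbf x_k)$ is a Boolean combination of sign conditions on rational polynomials in the coordinates of $k$ points of $\mathbb R^d$. Its *degree* is the largest total degree of these polynomials. It *holds everywhere* on a sequence if it holds on every $k$-term subsequence.

For a finite set $\mathbf\Phi$ of predicates, let $\mathrm{ES}_{\mathbf\Phi}(n)$ be the least $N$ such that every sequence of $N$ points has an $n$-term subsequence on which some $\Phi\in\mathbf\Phi$ holds everywhere. The set $\mathbf\Phi$ is *Erdős–Szekeres* if this number is finite for all $n$.

For $d=1$, Bukh and Matoušek [4], building on Rosenthal [14], proved that every Erdős–Szekeres set satisfies $\mathrm{ES}_{\mathbf\Phi}(n)\le2^{2^{Cn}}$. They showed that doubly exponential growth occurs, and they gave an algorithm recognizing Erdős–Szekeres sets. This leads to two questions.

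1. (Ramsey function) *What is the right value of $C$?*

   The value obtained in [4] grows with the arity, the number of polynomials and their coefficients. Later work has concentrated on the number of exponentials. Conlon, Fox, Pach, Sudakov and Suk [8] determined it in terms of the arity, and found a doubly exponential example with $d=1$ and $k=4$. See [10] for lower bounds in terms of the dimension, [11, 1] for upper bounds in terms of the degree, and [6] for other structures.

2. (Complexity) *How hard is it to recognize Erdős–Szekeres sets?*

   For $d\ge2$, decidability itself was posed as a problem in [4]. One has to decide whether a predicate holds on *arbitrarily long finite* sequences. Logicians have studied the corresponding question for *infinite* homogeneous sets; see Cowles [9] and, for the complexity of the linear case, Bergsträßer et al. [3]. The two questions differ. As noted in [4], the predicate $1<x_1+1\le x_2\le2x_1$ holds on arbitrarily long sequences but on no infinite one.

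**The Ramsey function in dimension 1.** Logarithms are binary unless another base is shown. Call a strictly increasing or strictly decreasing sequence $u_1,u_2,\dots$ *$D$-expanding* if
$$|u_l-u_i|\ge D\,|u_j-u_i|\qquad\text{for all } i<j<l .$$
Let $e_D(n)$ be the largest size of a set of reals in which every $D$-expanding sequence has at most $n$ terms. We will see that $e_2(n)=\binom{2n-2}{n-1}$, and that $\gamma_D:=\lim e_D(n)^{1/n}$ exists and lies between $D$ and $47D$.

**Theorem 1.1.** *Let $D\ge2$. For every Erdős–Szekeres set $\mathbf\Phi$ of $1$-dimensional predicates of degree at most $D$ there is $C=C(\mathbf\Phi)$ such that*
$$\mathrm{ES}_{\mathbf\Phi}(n)\le 2^{\,C\,n\,e_D(n)^2}.$$

**Proposition 1.2.** *For every $D\ge2$ there is an Erdős–Szekeres set $\mathbf\Phi$ of $1$-dimensional $4$-ary predicates of degree $D$ such that, for all large $n$,*
$$\mathrm{ES}_{\mathbf\Phi}(n)> 2^{\,(n-3)\,e_D(n-3)^2}.$$

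Thus the largest possible value of $\limsup\frac1n\log\log \mathrm{ES}_{\mathbf\Phi}(n)$ in degree $D$ is exactly $2\log\gamma_D$, a number between $2\log D$ and $2\log D+12$. For $D=2$ both bounds are $2^{\Theta(16^n)}$. We do not have a closed formula for $\gamma_D$ when $D\ge3$.

Theorem 1.1 is proved in Section 3, and Proposition 1.2 in Section 8.

**The complexity in every dimension.** Polynomials are given as lists of monomials. Coefficients are written in binary, while degrees, $d$ and $k$ are written in unary.

**Theorem 1.3.** *For every fixed $d$ and $k$, one can decide in polynomial time whether a given finite set of $d$-dimensional $k$-ary semialgebraic predicates is Erdős–Szekeres.*

The degree and the number of polynomials are not fixed here.

The class $\forall\mathbb R$ consists of the problems that reduce in polynomial time to the truth of universal sentences over the ordered field $\mathbb R$. It is contained in PSPACE [5].

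**Theorem 1.4.** *When $d$ and $k$ are part of the input, recognizing Erdős–Szekeres sets is $\forall\mathbb R$-complete. If polynomials may be given as arithmetic expressions, the problem is $\forall\mathbb R$-complete for each fixed $d\ge2$.*

Both theorems rest on Proposition 4.2, a criterion for the existence of arbitrarily long sequences. Sections 4–7 contain the criterion and the algorithms. Hardness is shown in Section 8.

## 2. Ramseying for expanding sequences

The defining inequality can be written as $|u_l-u_j|\ge(D-1)|u_j-u_i|$, so it suffices to check it for $i=1$.

Deleting the first term makes the inequality strict. Indeed, if $u_0,u_1,\dots$ is $D$-expanding and $v_i=|u_i-u_0|$, then
$$(v_i-v_1)-D(v_{i-1}-v_1)\ \ge\ (D-1)v_1\ \ge\ v_1\qquad(i\ge2).\tag{1}$$

**Lemma 2.1.** *We have $e_2(n)=\binom{2n-2}{n-1}$. For every integer $D\ge2$ the numbers $e_D(n)$ are finite, the limit $\gamma_D$ exists, and $D\le\gamma_D\le47D$.*

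*Proof.* For $D=2$, let $e(p,q)$ be the largest size of a set whose increasing and decreasing expanding sequences have at most $p+1$ and $q+1$ terms, respectively. Then $e(p,0)=e(0,q)=1$, and we claim that $e(p,q)=e(p-1,q)+e(p,q-1)$.

For the upper bound, split the set at the midpoint of its convex hull, as in [4, Lemma 4.1]. The maximum of the set extends every increasing expanding sequence in the left part, and symmetrically for the right part. For the lower bound, place tiny copies of the two extremal sets near $0$ and $1$. An expanding sequence starting in one copy has at most one term in the other. This proves the formula for $e_2$.

Now let $D$ be arbitrary. Take extremal sets $X,X'$ for $n,n'$, and consider $X+\epsilon X'$ for tiny $\epsilon$. An expanding sequence has at most $n'$ terms in its first cluster and at most one in any other cluster. The clusters it meets form an expanding sequence in $X$. Hence $e_D(n+n'-1)\ge e_D(n)e_D(n')$, and the limit exists by Fekete's lemma once finiteness is known. The set $\{1,\dots,D\}$ gives $e_D(2)\ge D$, so $\gamma_D\ge D$.

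For the upper bound, let $X$ be a finite set whose expanding sequences have at most $n$ terms. Split it at midpoints recursively until singletons remain. This assigns to each $x\in X$ its own word in the letters L and R.

Let $\Delta_j$ be the diameter of the part containing $x$ before the $j$th split, so that $\Delta_{j+1}\le\Delta_j/2$. If the $j$th letter is L, the maximum of that part lies at distance between $\Delta_j/2$ and $\Delta_j$ from $x$. Put $w=\lceil\log D\rceil+1$. Then $r$ letters L in positions pairwise at least $w$ apart yield an expanding sequence of $r+1$ terms starting at $x$. So the letters L can be covered greedily by at most $n$ disjoint intervals of $w$ positions. The same holds for the letters R.

The two covers leave at most $2n+2$ gaps in the word; let $g$ be their total length. Every position is covered at least once, so at most $nw-g/2$ positions are covered twice. The word is determined by its length, the numbers of intervals, the gap lengths, and the letters in the doubly covered positions. Summing over the gap lengths gives
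$$|X|\le O(n^3w)\,2^{nw}\,(1-2^{-1/2})^{-2n-2}.$$
Since $2^w<4D$, we get $\gamma_D\le47D$. ∎

**A Ramsey-type result for vectors.** As in [4], a sequence $T_1,T_2,\dots$ is *$R$-growing* if $T_1\ge R$ and $T_{j+1}\ge T_j^R$.

Order the pairs $(\beta,i)\in[2M]\times[n]$ lexicographically by $(\beta,(-1)^\beta i)$. A *system of windows* is a family of intervals $[T^-_{\beta,i},T^+_{\beta,i}]$ following one another in this order. Positive vectors $\mathbf y_1,\dots,\mathbf y_n\in\mathbb R^M$ *fit* the system if for every $a\in[M-1]$ there is $\beta=\beta(a)$ such that
$$t_{i,a}:=\Bigl(\frac{y_{i,a+1}}{y_{i,a}}\Bigr)^{(-1)^\beta}\in[T^-_{\beta,i},T^+_{\beta,i}]\qquad\text{for all }i .$$

**Proposition 2.2.** *For all $M,n,R$, every sufficiently long sequence of nonzero vectors in $\mathbb R^M$ has a subsequence $G\mathbf y_1,\dots,G\mathbf y_n$, where $G$ is an $M\times M$ matrix and $\mathbf y_1,\dots,\mathbf y_n$ fit a system of windows with $R$-growing endpoints.*

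This is essentially Pór's universality theorem for vector sequences [13, Theorem 1.3 and Section 4]. A short proof of the form stated here is given in Section 5.

## 3. The upper bound for the Ramsey function

**Proposition 3.1.** *Let $\mathcal P$ be a finite set of real polynomials of degree at most $D$, where $D\ge 2$. There is $C$ such that every sequence of $N\ge2^{Cn\,e_D(n)^2}$ reals has an $n$-term subsequence on whose tuples, taken in order, each $p\in\mathcal P$ has constant sign.*

*Proof.* All constants depend only on $\mathcal P$ and $D$. There is a constant or strictly monotone subsequence of length at least $N^{1/3}$, and we may assume the latter.

Since $e_2(m)\le4^{m-1}$, its terms include a $2$-expanding sequence with more than $\frac16\log N$ terms. Let $A$ be the first of these, and write the others as $A+\sigma2^{\ell}$ with $\ell\in X$ and a fixed sign $\sigma$. Then $|X|\ge\frac16\log N$, the elements of $X$ are at least $1$ apart, and $\ell$ is monotone along the original sequence.

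*Reduction to linear forms.* Expand
$$p(A+\sigma y_1,\dots,A+\sigma y_k)=\sum_\alpha\pm q_\alpha(A)\,y^\alpha .$$
The $q_\alpha$ belong to a fixed finite family of univariate polynomials of degree at most $D$. There is a single $L\ge0$ such that all their nonzero values satisfy
$$\log|q_\alpha(A)|=m_\alpha L+O(1),\qquad m_\alpha\in\mathbb Z,\quad |m_\alpha|\le D .$$
If $|A|$ is large, take $L=\log|A|$. If $A$ is close but not equal to a real root $A_0$ of a nonzero $q_\alpha$, take $L=-\log|A-A_0|$. Otherwise take $L=0$.

Consequently, for $y_j=2^{\ell_j}$, the logarithm of the absolute ratio of two nonzero terms is within $O(1)$ of a form
$$\varphi=\sum_j\epsilon_j\ell_j+mL .$$
Here $m$ is an integer with $|m|\le2D$, and $\epsilon$ is a nonzero integer vector whose positive and negative parts each sum to at most $D$.

Fix a large integer $H\ge12D^2$. We will find $n$ elements of $X$ on whose increasing tuples every such form has constant sign and absolute value at least $H/2$. For large $H$, one fixed term of each nonzero $p$ then outweighs all the others, and the proposition follows.

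Put $s=\sum_j\epsilon_j$, and let
$$Z=\{-m'L/s' : m',s'\in\mathbb Z,\ 1\le|s'|\le D,\ |m'|\le2D\}.$$
Keeping a constant fraction of $X$, we may assume that its elements are at least $H$ apart, have the same nearest point $z\in Z$, lie on one side of $z$, and satisfy $r(\ell):=|\ell-z|\ge H$. Group them into classes by the value of $\lfloor\log_{1+1/(4D)}r(\ell)\rfloor$.

*Case 1: there are at least $C_1n$ classes, for a large constant $C_1$.* Choose $n$ elements whose values of $r$ differ pairwise by a factor of at least $H$, and are either all at most $L/H$ or all at least $HL$. We have
$$\varphi=\pm\sum_j\epsilon_jr(\ell_j)+(sz+mL),$$
and $|sz+mL|$ is either $0$ or between $L/D$ and $4D^2L$.

If this quantity is nonzero and all $r(\ell)\le L/H$, then $L\ge H^2$ and $sz+mL$ dominates. Otherwise the term with the largest $r(\ell_j)$ among those with $\epsilon_j\neq0$ dominates. In both situations $\varphi$ has constant sign and $|\varphi|\ge H/2$.

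*Case 2: there are fewer than $C_1n$ classes.* If $C$ is large, some class $Y$ has more than $(H^2+1)e_D(n)^2$ elements. Let $\ell_0\in Y$ minimize $r$. For $s\ne0$,
$$\varphi=s(\ell_0+mL/s)+\sum_j\epsilon_j(\ell_j-\ell_0).$$
The first summand has absolute value at least $r(\ell_0)\ge H$, and the second at most $r(\ell_0)/2$. So these forms behave as required on all of $Y$.

It remains to treat $s=0$. We claim that $Y$ has a subset $Y'$ of more than $e_D(n)$ elements that either has diameter at most $L/H$ or has all gaps at least $HL$. This is trivial for $L=0$. For $L>0$, cut the line into consecutive intervals of length $L/H$, and keep the most populated residue class of intervals modulo $H^2+1$. More than $e_D(n)^2$ elements remain. Either one interval contains more than $e_D(n)$ of them, or more than $e_D(n)$ intervals are occupied. This proves the claim.

Take a $D$-expanding sequence $u_0,\dots,u_n$ in $Y'$ and select $u_1,\dots,u_n$. In the notation of (1), for $\ell_j=u_{i_j}$ we have
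$$\sum_j\epsilon_j\ell_j=\pm\sum_j\epsilon_j(v_{i_j}-v_1).$$
By (1), the term with the largest $i_j$ among those with $\epsilon_j\ne0$ exceeds the total of the terms of opposite sign by at least $v_1\ge H$.

This settles $m=0$. It also settles the case of gaps at least $HL$, where $|mL|\le v_1/2$. In the remaining case $m\neq0$ and $Y'$ has diameter at most $L/H$. Then $L\ge H^2$, and $mL$ dominates. ∎

*Proof of Theorem 1.1.* Apply Proposition 3.1 to the polynomials of $\mathbf\Phi$, and let $k$ be the largest arity. If $n\ge\mathrm{ES}_{\mathbf\Phi}(k)$, some $\Phi\in\mathbf\Phi$ holds on one tuple of the resulting subsequence, and hence on all of them. Smaller $n$ are covered by increasing $C$. ∎

## 4. Deciding predicates on transformed sequences

From now on $d$ is arbitrary. Give all predicates the same arity $k$ by adding dummy variables, and put $\Psi=\bigwedge_{\Phi\in\mathbf\Phi}\neg\Phi$. By Ramsey's theorem, $\mathbf\Phi$ fails to be Erdős–Szekeres exactly when $\Psi$ holds everywhere on arbitrarily long sequences.

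**Fields of growing variables.** Let $\Lambda$ be a linearly ordered set of *levels*. Order the field $\mathbb R(T_\lambda:\lambda\in\Lambda)$ by making each variable larger than every rational function of the earlier ones. Let $\mathcal R_\Lambda$ be its real closure. An order-preserving injection of levels induces an embedding of these fields.

Every element of $\mathcal R_\Lambda$ has an expansion as an iterated Puiseux series in finitely many $T_\lambda^{-1}$. In particular, a nonzero element has a leading monomial $\prod T_\lambda^{q_\lambda}$ with rational exponents. Its *level* is the largest $\lambda$ with $q_\lambda\ne0$, or $-\infty$ if there is none. The element is infinite if this $q_\lambda$ is positive, and infinitesimal if it is negative.

The sign of a real polynomial at $(T_\lambda)$ is the sign of its lexicographically leading coefficient. The same is true at any $R$-growing real sequence with $R$ large. By quantifier elimination, a first-order formula therefore has the same truth value at $(T_\lambda)$ as at all such sequences.

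The next lemma is a version of Abhyankar's inequality between rank and transcendence degree. It says that $r$ numbers occupy at most $r$ levels.

**Lemma 4.1.** *Let $\Lambda$ be finite, $J_0\subseteq\Lambda$, and $\mathbf c\in\mathcal R_\Lambda^r$. There are a set $J\supseteq J_0$ with $|J\setminus J_0|\le r$ and a level-preserving $\mathbb R$-automorphism of $\mathcal R_\Lambda$ that maps $\mathbf c$ into $\mathcal R_J^r$ and fixes $T_\lambda$ for all $\lambda\notin J\setminus J_0$.*

*Proof.* Let $E=\mathcal R_{J_0}(\mathbf c)$, and let $J\subseteq\Lambda$ be the set of levels of elements of $E$. For $\lambda\in J\setminus J_0$ choose a positive infinite $U_\lambda\in E$ of level $\lambda$. For all other $\lambda$ put $U_\lambda=T_\lambda$.

Monomials in the $U_\lambda$ are ordered lexicographically. So $T_\lambda\mapsto U_\lambda$ defines a level-preserving embedding of $\mathcal R_\Lambda$ into itself. It is onto, because its image is real closed and has full transcendence degree.

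The $U_\lambda$ with $\lambda\in J$ are algebraically independent elements of $E$, so $|J|\le|J_0|+r$. The $T_\lambda$ with $\lambda\notin J$ are algebraically independent over $E$, since in a polynomial in them over $E$ the ratio of any two terms is infinite or infinitesimal. Hence $E$ is algebraic over $\mathbb R(U_\lambda:\lambda\in J)$, and the inverse automorphism is as required. ∎

**A short formula.** Let $\nu:\mathbb R^d\to\mathbb R^M$ be a list of monomials, including $1$, such that every polynomial of $\Psi$ is a multilinear form in $\nu(\mathbf x_1),\dots,\nu(\mathbf x_k)$. Put $n_0=k(M^2+1)$.

Let $\Theta(T)$ be the following existential formula, whose free variables are the $4Mn_0$ endpoints of a system of windows:

> There are a matrix $G$, points $\mathbf x_1,\dots,\mathbf x_{n_0}$, and positive vectors $\mathbf y_1,\dots,\mathbf y_{n_0}$ fitting the windows, such that $\nu(\mathbf x_i)=G\mathbf y_i$ for all $i$, and $\Psi(\mathbf x_{sk+1},\dots,\mathbf x_{sk+k})$ holds for $s=0,\dots,M^2$.

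**A normal form.** Let $F$ consist of copies $F_0<F_1<\dots<F_d$ of $\mathbb Z$; its elements are the *fixed* levels. Insert a *moving* level $\beta\in[d]$ between $F_{\beta-1}$ and $F_\beta$, and put
$$K_b=\mathcal R_{F\cup[b]}\qquad(0\le b\le d).$$
Given $\varepsilon\in\{\pm1\}^d$, replace each moving level $\beta$ by a *block* of levels $(\beta,j)$, $j=1,2,\dots$, ordered by $\varepsilon_\beta j$. The *$j$th copy* $f^{(j)}$ of $f\in K_d$ is its image under the embedding that fixes $F$ and sends each $\beta$ to $(\beta,j)$.

**Proposition 4.2.** *The following are equivalent.*

(i) *$\Psi$ holds everywhere on arbitrarily long sequences in $\mathbb R^d$.*

(ii) *$\Theta(T)$ holds in $\mathcal R_\Lambda$, where $\Lambda$ indexes the endpoints of the windows in their order.*

(iii) *There are $\varepsilon\in\{\pm1\}^d$ and $\mathbf x\in K_d^{\,d}$ such that $\Psi(\mathbf x^{(1)},\dots,\mathbf x^{(k)})$ holds.*

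*Proof.* (i)⇒(ii). Apply Proposition 2.2 to the vectors $\nu(\mathbf x_i)$. For every $R$, it shows that $\Theta$ holds at some $R$-growing sequence.

(iii)⇒(i). For $j_1<\dots<j_k$, an order-preserving map of levels takes $(\mathbf x^{(1)},\dots,\mathbf x^{(k)})$ to $(\mathbf x^{(j_1)},\dots,\mathbf x^{(j_k)})$. So $\Psi$ holds everywhere on $\mathbf x^{(1)},\dots,\mathbf x^{(n)}$. Tarski's transfer principle gives a real sequence of length $n$.

(ii)⇒(iii). Take witnesses in $\mathcal R_\Lambda$, and apply Lemma 4.1 to the entries of $G$, with $J_0=\emptyset$. Since $|J|\le M^2$, one of the $M^2+1$ groups of $k$ indices has no window endpoint in $J$. Apply the automorphism and renumber this group as $1,\dots,k$.

Now $G$ has entries in $\mathcal R_J$, the predicate $\Psi(\mathbf x_1,\dots,\mathbf x_k)$ holds, and $\nu(\mathbf x_j)=G\mathbf y_j$. Each $t_{j,a}$ still lies in the window $(\beta(a),j)$, so it is infinite and has the level of one of the two endpoints.

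Every polynomial of $\Psi$ can be written as
$$p(\mathbf x_1,\dots,\mathbf x_k)=\sum_{\alpha\in[M]^k}c_\alpha\,y_{1,\alpha_1}\cdots y_{k,\alpha_k},$$
where $c_\alpha\in\mathcal R_J$ depends only on $p$ and $G$. The ratio of two nonzero terms is $c_\alpha/c_{\alpha'}$ times a nonempty product of factors $t_{j,a}^{\pm1}$. Factors from the same window carry the same exponent, so they cannot cancel.

The ratio is therefore infinite or infinitesimal. Which of the two occurs is decided by the highest window present, or by $c_\alpha/c_{\alpha'}$ if its level is higher still. This determines the dominant term, and with it the sign of $p$. We conclude:

> (∗) $\Psi$ also holds for any points $\mathbf x'_1,\dots,\mathbf x'_k$ over any $\mathcal R_{\Lambda'}$ with $\Lambda'\supseteq J$, provided that $\nu(\mathbf x'_j)=G\mathbf y'_j$ with $\mathbf y_j'$ positive, the ratios $t'_{j,a}$ are infinite, and their levels compare as before with the elements of $J$ and with the levels of ratios belonging to other windows.

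Write $[T_\beta^-,T_\beta^+]$ for the windows of $\mathbf x_1$. Consider the true statement that there are $\mathbf x$ and a positive $\mathbf y$ with $\nu(\mathbf x)=G\mathbf y$ and $t_a\in[T^-_{\beta(a)},T^+_{\beta(a)}]$ for all $a$. It is equivalent to a quantifier-free condition on the $T_\beta^\pm$ with coefficients in $\mathcal R_J$.

The levels of $T_\beta^-$ and $T_\beta^+$ are adjacent. So substituting $T_\beta^+=(T_\beta^-)^R$, with $R$ an integer exceeding all degrees, does not change which term of any polynomial dominates. We obtain $\mathbf x,\mathbf y$ over $\mathcal R_{J\cup B}$, where $B$ has one level for each $\beta$, and $t_a$ is infinite of level $\beta(a)$.

By Lemma 4.1 with $J_0=J$ and $\mathbf c=\mathbf x$, we may also assume that $\mathbf x$ has coordinates in $\mathcal R_{J\cup B'}$, where $B'\subseteq B$ and $|B'|\le d$.

Replace each $\beta\in B$ by $k$ copies ordered by $(-1)^\beta j$. By (∗), the resulting $k$ copies of $\mathbf x$ satisfy $\Psi$. Finally, embed $J\cup B'$ in $F\cup[d]$ in an order-preserving way, with $J$ going to $F$ and $B'$ to $[d]$. This gives (iii). ∎

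*Proof of membership in Theorem 1.4.* For $\nu$ take the monomials in a single point that occur in the input. For expressions in fixed dimension, take all monomials up to the degree. In both cases $M$ and the length of $\Theta$ are polynomial in the input size.

We use the following bound [2, Theorem 14.16]. An existential formula in $v$ variables in total, with polynomials of degree at most $\Delta\ge2$ and integer coefficients of at most $\tau$ bits, has a quantifier-free equivalent with degrees $\Delta^{O(v)}$ and coefficients of $\tau\Delta^{O(v^2)}$ bits.

Thus $\Theta$ is a Boolean combination of sign conditions on integer polynomials of degree at most $\Delta'$, each with absolute coefficient sum below $2^{\Delta'}$. Here $\Delta'$ is a power of $2$ whose logarithm is a fixed polynomial in the input size. We do not compute this combination.

Put $R=4\Delta'$. At the point $T_j=2^{R^j}$, the leading monomial of each of these polynomials exceeds every other monomial by a factor of at least $2^{R/2}$, so it determines the sign. Hence (ii) is equivalent to the real sentence $\Theta(2^R,2^{R^2},\dots)$.

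These numbers can be defined by polynomially many squarings, a device used, for example, in [12]. So we obtain, in polynomial time, an existential sentence that is true exactly when $\mathbf\Phi$ is not Erdős–Szekeres. ∎

## 5. Proof of the Ramsey-type result for vectors

*Proof of Proposition 2.2.* We may assume that $R\ge2$ is an integer. Let $S=R^{4Mn+1}$ and $Q=2^S$. We pass to long subsequences several times.

By Ramsey's theorem we may assume that the vectors span an $m$-dimensional space, and that in suitable coordinates any $m$ of them, taken in order, have positive determinant.

*Choosing coordinates.* Let $1\le a<m$. In an $(m+2)$-term subsequence, label the vectors in positions $a,\dots,a+3$ by $1,2,3,4$. Let $[ij]$ be the determinant of the vectors $i,j$ and the $m-2$ unlabelled vectors, in their natural order. We may assume that
$$\frac{[12][34]}{[13][24]}<\frac1Q\tag{2}$$
holds either always or never.

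The second option is impossible. With the unlabelled vectors fixed, $[ij]$ is an alternating form on a plane, positive for all $i<j$ in a long stretch of the sequence. Hence $[ij]=c_ic_j(z_j-z_i)$ for some positive $c_i$ and increasing $z_i$. The left side of (2) becomes
$$\frac{z_2-z_1}{z_3-z_1}\cdot\frac{z_4-z_3}{z_4-z_2}.$$
Lemma 2.1 supplies four of the $z_i$ forming a $Q$-expanding sequence, and they satisfy (2).

Let $\mathbf u_1,\dots,\mathbf u_m$ and $\mathbf w_1,\dots,\mathbf w_m$ be the first and last $m$ vectors, and define
$$y_a(\mathbf v)=\det(\mathbf u_1,\dots,\mathbf u_{a-1},\mathbf v,\mathbf w_{a+1},\dots,\mathbf w_m).$$
These functionals are independent, because $y_a$ vanishes at $\mathbf u_1,\dots,\mathbf u_{a-1}$ but not at $\mathbf u_a$. They are positive on the remaining vectors. By (2), $\lambda_a:=\log(y_{a+1}/y_a)$ increases by at least $S$ at each step.

*Making the logarithms grow.* By Lemma 2.1 we may assume that for each $a$, either $\lambda_a$ or its reversal is $S$-expanding. Call $a$ *forward* or *backward* accordingly.

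Rescale the $y_a$ so that $\lambda_a$ vanishes at the first term for forward $a$, and at the last term for backward $a$. Delete these two terms. Now $\mu_a:=|\lambda_a|$ is at least $S$. At each step it grows (for forward $a$) or shrinks (for backward $a$) by a factor of at least $S$.

*Forming the windows.* By Ramsey's theorem, for all $a,a'$ the sign of $\mu_a(i)-\mu_{a'}(j)$ may be assumed constant over $i<j$. It is nonzero by strict monotonicity.

Write $a\prec a'$ if $\mu_a(i)<\mu_{a'}(j)$ whenever $i\ne j$. Write $a\sim a'$ if neither $a\prec a'$ nor $a'\prec a$. In the latter case, either the later index always gives the larger value and both are forward, or the earlier index always does and both are backward.

The relation $\sim$ is transitive; for instance, forward $a\sim a'\sim a''$ give $\mu_a(1)<\mu_{a'}(2)<\mu_{a''}(3)$. Next, suppose that $a\prec a'$, and that $a'\prec a''$ or $a'\sim a''$. Choose $\{j,l\}=\{2,3\}$ with $\mu_{a'}(j)<\mu_{a''}(l)$. Then $\mu_a(1)$ and $\mu_a(4)$ are both below $\mu_{a''}(l)$, so $a\prec a''$. Symmetrically, $a\sim a'\prec a''$ implies $a\prec a''$.

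Thus $\prec$ linearly orders the classes of $\sim$. For $a$ in the $c$th class, put $\beta(a)=2c$ if $a$ is forward and $\beta(a)=2c-1$ otherwise. Then $\log t_{i,a}=\mu_a(i)$.

Keep $n$ interior terms, no two adjacent. Suppose that $(\beta(a),i)$ precedes $(\beta(a'),j)$. A discarded neighbour $i'$ of $i$ then satisfies
$$S\mu_a(i)\le\mu_a(i')<\mu_{a'}(j).$$
These gaps leave room for all $4Mn$ endpoints of an $R$-growing system of windows.

Let $G$ express the vectors in the coordinates $y_a$. If $m<M$, append coordinates that fit the windows, and give $G$ zero columns for them. ∎

## 6. The polynomial-time algorithm

Fix $d$ and $k$. The number of variables of $\Theta$ grows with the degree, so we test condition (iii) of Proposition 4.2 instead.

We use Collins's theorem [7]. For a bounded number of variables, one can in polynomial time eliminate quantifiers, and compute a cylindrical decomposition adapted to a given semialgebraic set, with defining formulas for its cells.

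Fix $\varepsilon$. A *system* consists of finitely many unknowns and a quantifier-free formula over $\mathbb Q$ in their first $k$ copies. There are two kinds of unknowns.

- An *ordinary unknown of height $b$* ranges over $K_b$. Those of height $0$ are called *constants*.
- A *power of height $b\ge1$* ranges over $\{T_b^m:m\in\mathbb Q\}$.

Condition (iii) is a system with $d$ ordinary unknowns of height $d$. The following subroutine is provided in Section 7.

**Proposition 6.1.** *Consider a system with a bounded number of unknowns. Let $f$ be an ordinary unknown whose height $b\ge1$ is largest among the ordinary unknowns. One can compute in polynomial time a list of systems, at least one of which is solvable if and only if the given system is. In each of them, $f$ is replaced by one ordinary unknown of height $b-1$, one power, and a bounded number of constants.*

**Algorithm.** For each $\varepsilon\in\{\pm1\}^d$, do the following.

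1. Starting from (iii), apply Proposition 6.1 in $d^2$ rounds, until only constants and powers remain.
2. In each resulting system, try all integer exponents for the powers up to a polynomial bound specified below. After clearing denominators, each choice gives a formula $\chi(\mathbf c;T^{(1)},\dots,T^{(k)})$. Here $\mathbf c$ lists the $r$ constants, and $T^{(j)}$ lists the $j$th copies of the moving variables.
3. Decide whether
$$\exists\mathbf c\ \bigwedge_{s=0}^{r}\chi(\mathbf c;T^{(sk+1)},\dots,T^{(sk+k)})\tag{3}$$
holds in $\mathcal R_\Lambda$, where $\Lambda$ consists of the $dk(r+1)$ moving levels involved. To do so, eliminate $\mathbf c$ and inspect the leading coefficients.

Report that $\mathbf\Phi$ is Erdős–Szekeres if and only if all the sentences (3) are false.

*Proof of Theorem 1.3, assuming Proposition 6.1.* The numbers of rounds and variables are bounded in terms of $d$ and $k$, so the running time is polynomial. It remains to justify Steps 2 and 3.

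Let $\mathbf m\in\mathbb Q^{d^2}$ list the exponents of the powers, and let $\Delta\ge2$ bound the degrees in the system. Fix the constants. Which monomials in the moving variables coincide, and which term then dominates, depends only on the signs of $\langle\mathbf a,\mathbf m\rangle$ for integer vectors $\mathbf a$ with entries in $[-\Delta,\Delta]$.

Each realizable pattern of these signs is realized by an integer vector with entries of size $\Delta^{O(1)}$. To see this, replace each strict inequality by one with margin $1$, take a vertex of the resulting polyhedron, and clear denominators using Cramer's rule. This is the bound in Step 2.

If $\mathbf c\in K_0^r$ satisfies $\chi$, it satisfies every conjunct of (3), by an order-preserving change of levels. Since all the fields are real closed, (3) then holds in $\mathcal R_\Lambda$ as well.

Conversely, apply Lemma 4.1 to a witness of (3). It moves $\mathbf c$ into $\mathcal R_J^r$ with $|J|\le r$, and some conjunct involves no level of $J$. The levels of that conjunct are consecutive within each block. So they can be identified with the first $k$ copies of the moving levels, while $J$ is embedded in $F$, all in an order-preserving way. This gives a solution with $\mathbf c\in K_0^r$. ∎

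## 7. Lowering the height of an unknown

We replace $f$ by a root of an explicit polynomial plus one correction term. This is in the spirit of the Newton–Puiseux method and of virtual substitution [15]. For $d=1$ it yields $x=A+BT^m$, essentially Rosenthal's normal form.

Let $Y_j$ be the variable standing for $f^{(j)}$, and write $\partial_j=\partial/\partial Y_j$. Given $j$, call another variable *native* if it stands for the $j$th copy of an unknown of height at most $b$.

For a polynomial $Q$ in the variables of the system, form $Q_j(Y,\mathbf z)$ as follows. Replace $Y_j$ by $Y$, each native variable $g^{(j)}$ by the unknown $g$ itself, and every remaining variable by a new constant. Thus $\mathbf z$ is a list of unknowns of height at most $b$, and it does not contain $f$.

Fix a solution of the system, and write $[Q]$ for the value of $Q$ at it.

**Lemma 7.1.** *Suppose that $[\partial_jQ]\ne0$. The new constants can be given values so that $Q_j(Y,\mathbf z)$ is a nonzero polynomial in $Y$, and so that for some root $\theta\in K_b(\sqrt{-1})$ of it, some $m\in\mathbb Q$ and some $h\in K_{b-1}$, the element $f'=\operatorname{Re}\theta+T_b^mh$ satisfies*
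$$\bigl|(f'-f)^{(j)}\,[\partial_jQ]\bigr|\le\eta\,\bigl|[Q]\bigr|$$
*with $\eta$ infinitesimal.*

*Proof.* Put $\rho=|[Q]/[\partial_jQ]|$ and $\tau=(b,j)$. Call a level $(\beta,i)$ with $i\le k$ *foreign* if $i\ne j$ or $\beta>b$. The values of $Y_j$ and of the native variables involve no foreign level. By the maximality of $b$, the other values involve only fixed and foreign levels. Only finitely many fixed levels are in use.

*Freezing the foreign levels.* For a level $\kappa\ge\tau$, to be chosen below, define a map $\sigma$ on the levels in use.

- A foreign level above $\kappa$ moves up to an unused fixed level just above its block.
- Any other foreign level moves down to an unused fixed level just below its block.
- All remaining levels stay in place.

Here "just" means that no used fixed level is crossed. The order among foreign levels is kept.

The value of each variable involves at most one level from each block. So $\sigma$ is order-preserving on the levels of that value, and can be applied to it. This leaves the values of $Y_j$ and the native variables unchanged, and maps the others into $K_0$. We take these images as the new constants. Write $[P]^\sigma$ for the value of a polynomial $P$ at the new point.

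The map $\sigma$ need not preserve the order of all levels. Nevertheless, *the Puiseux expansion of $[P]^\sigma$ is obtained from that of $[P]$ by renaming the variables.*

To prove this, divide the levels concerned into intervals. Each used fixed level forms one interval, and each block together with its adjacent new levels forms another. Build a ring from $\mathbb R$, one interval at a time from the bottom. At each stage take, for all $N$, the formal power series in the $T_\lambda^{-1/N}$ of that interval over the previous ring, multiplied by monomials.

The result is a subring of the field of iterated Puiseux series. Permutations of the variables within the intervals act on it by ring automorphisms. It contains every series that involves at most one variable from each interval, and hence all our values. This proves the assertion.

In particular, $[\partial_jQ]^\sigma\ne0$, so $Q_j(Y,\mathbf z)$ is nonconstant. If $\rho=0$, then $[Q]^\sigma=0$, and we take $\theta=f$ and $h=0$. From now on let $\rho\ne0$, and put $\rho^\sigma=|[Q]^\sigma/[\partial_jQ]^\sigma|$.

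*Choosing $\kappa$.* The images of the levels above $\kappa$ keep their order and lie above all other images. Hence, for $\lambda>\kappa$, the exponent of $T_{\sigma\lambda}$ in the leading monomial of $\rho^\sigma$ equals that of $T_\lambda$ in the leading monomial of $\rho$. When $\kappa=\tau$, this is also true for $\lambda=\tau$. There are three cases.

- The leading monomial of $\rho$ contains no foreign level above $\tau$. Take $\kappa=\tau$. Then $\rho^\sigma/\rho$ has level below $\tau$.
- Its highest foreign level $s$ is above $\tau$ and has a negative exponent. Take $\kappa=\tau$. Then $\sigma s>s$, and $\rho^\sigma/\rho$ is infinitesimal of level $\sigma s$.
- Its highest foreign level $s$ is above $\tau$ and has a positive exponent. Take $\kappa=s$. Then $\sigma s<s$, and $\rho^\sigma/\rho$ is infinitesimal of level $s$.

In every case,
$$\zeta\,\rho^\sigma/\rho\ \text{ is infinitesimal for each infinitesimal $\zeta$ of level at least }\tau.\tag{4}$$

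*The correction term.* The logarithmic derivative of $Q_j(Y,\mathbf z)$ is $\sum_\theta(Y-\theta)^{-1}$. So for some root $\theta$, the element $g=f-\operatorname{Re}\theta\in K_b$ satisfies
$$|g^{(j)}|\le(\deg Q)\,\rho^\sigma .$$
If $g=0$, take $h=0$. Otherwise expand $g$ in the variables of level at least $b$, with coefficients in the real closed field of the lower levels. Taking the leading term gives
$$g=T_b^mh\,(1+\zeta),$$
where $h\in K_{b-1}$, and $\zeta$ is zero or an infinitesimal of level at least $b$. Then $|f'-f|\le2|g\zeta|$, and (4), applied to $\zeta^{(j)}$, completes the proof. ∎

*Proof of Proposition 6.1.* Let $\mathcal Q$ consist of the polynomials of the system and their partial derivatives of all orders in $Y_1,\dots,Y_k$. It has polynomial size.

For each $Q\in\mathcal Q$ and $j\in[k]$, compute a cylindrical decomposition adapted to
$$\{(\mathbf z,u):\ \exists v\ \ Q_j(u+v\sqrt{-1},\mathbf z)=0\},$$
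with $u$ as the last coordinate. Extend each section by zero outside its base cell, and include the zero function. We obtain polynomially many semialgebraic functions $\vartheta(\mathbf z)$, defined over $\mathbb Q$. Whenever $Q_j(Y,\mathbf z)$ is a nonzero polynomial, the real part of each of its roots is one of their values.

For each triple $(Q,j,\vartheta)$, substitute
$$f=\vartheta(\mathbf z)+T_b^m\,h$$
into the system, where $T_b^m$ is a new power and $h$ is a new ordinary unknown of height $b-1$. Taking copies commutes with $\vartheta$. So quantifier elimination turns the result into a new system in polynomial time. Since $K_b$ is real closed, a solution of the new system gives a solution of the old one.

Conversely, fix a solution of the old system. Apply Lemma 7.1 to every pair $(Q,j)$ with $[\partial_jQ]\ne0$, and choose the resulting $f'$ that is closest to $f$. If there is no such pair, take $f'=0$.

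With $\delta_j=(f'-f)^{(j)}$, there is an infinitesimal $\eta$ such that
$$|\delta_j[\partial_jQ]|\le\eta\,|[Q]|\qquad\text{for all }Q\in\mathcal Q\text{ and }j\in[k].$$
By induction, $|\delta^\alpha[\partial^\alpha P]|\le\eta^{|\alpha|}|[P]|$ for every polynomial $P$ of the system and every multi-index $\alpha$. By Taylor's formula, replacing $f$ by $f'$ in all its copies at once preserves the sign of every $P$, including the sign $0$. Hence one of the new systems is solvable. ∎

## 8. Lower bounds

**The Ramsey function.** We use the Erdős–Hajnal stepping-up construction, which was adapted to semialgebraic predicates in [8]. We step up a set with three scales, one for each factor of $n\cdot e_D(n)\cdot e_D(n)$.

*Proof of Proposition 1.2.* Put $\delta_i=x_{i+1}-x_i$, and consider the seven polynomials
$$\delta_1-\delta_2;\qquad \delta_1^2-\delta_2,\quad \delta_2^2-\delta_1;\qquad x_1\delta_1-\delta_2,\quad x_1\delta_2-\delta_1;$$
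$$\delta_1^{D-1}\delta_3-\delta_2^D,\quad \delta_3^{D-1}\delta_1-\delta_2^D .$$
Let $\mathbf\Phi$ contain one $4$-ary predicate for each pattern of their signs. It is Erdős–Szekeres by Ramsey's theorem.

Let $m=n-3\ge e_D(3)$, and let $X$ be an extremal set for $e_D(m)$. Choose positive numbers $W,L,V,U$ in this order, each very large in terms of $X$ and the preceding ones. Put
$$E=\{4^jU+Vx+Wx':\ j\in[m],\ x,x'\in X\}.$$
Then $|E|=m\,e_D(m)^2$. Our sequence lists, in increasing order, the $2^{|E|}$ numbers
$$2^L+\sum_{\ell\in S}2^{-\ell},\qquad S\subseteq E .$$

For terms $a<a'$, let $\ell(a,a')$ be the least element on which their sets differ. Up to a factor of $2$, the difference $a'-a$ equals $2^{-\ell(a,a')}$ and every term equals $2^L$. For $a<a'<a''$, the values $\ell(a,a')$ and $\ell(a',a'')$ are distinct, and $\ell(a,a'')$ is the smaller of them.

Suppose that all seven signs are constant on a subsequence $c_1,\dots,c_n$. The first polynomial shows that the $m+1$ numbers $\ell(c_i,c_{i+1})$, $i\le n-2$, form a strictly monotone sequence. Hence any two or three of them arise from the successive differences of a subsequence of $c_1,\dots,c_{n-1}$. The term $c_n$ can serve as a fourth argument when one is needed. List these numbers as $\ell_1<\dots<\ell_{m+1}$.

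For two of them, $\ell<\ell'$, the first pair of polynomials tests whether $\ell'>2\ell$. This happens exactly when their indices $j$ differ. Since $j$ takes only $m$ values, some two of the $\ell_i$ have the same $j$, and so all of them do.

The second pair tests whether $\ell'-\ell<L$, which now happens exactly when their components $x$ agree. So these components are all equal or all distinct. Accordingly, there are $u_1<\dots<u_{m+1}$ in $X$ such that either $\ell_i=\mathrm{const}+Wu_i$ for all $i$, or $\ell_i=\mathrm{const}+Vu_i+O(W)$ for all $i$.

For triples $u<u'<u''$ of these numbers, the last pair of polynomials detects the signs of
$$(u''-u)-D(u'-u)\qquad\text{and}\qquad(u''-u)-D(u''-u')$$
whenever they are nonzero. So neither expression takes both positive and negative values.

Since $m+1>e_D(3)$, four of the $u_i$ form a $D$-expanding sequence. By (1), one of the two expressions is positive on some triple, and hence nonnegative on all triples. Then $u_1,\dots,u_{m+1}$ or its reversal is $D$-expanding, contrary to the choice of $X$. ∎

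**The recognition problem.**

*Proof of hardness in Theorem 1.4.* It is $\forall\mathbb R$-complete to decide that a polynomial $g(z_1,\dots,z_m)$ of degree at most $4$ has no real zero. This is the standard normal form obtained by introducing auxiliary variables and summing squares.

The unary predicate $g(\mathbf x_1)\neq0$ in dimension $m$ is Erdős–Szekeres exactly when $g$ has no zero. This proves the first assertion.

In the plane, consider the $m$-ary predicate $\Psi$ saying that the points have distinct abscissae $s_1,\dots,s_m$, and that their interpolation polynomial $P$ of degree less than $m$ satisfies $g(P(1),\dots,P(m))=0$. By Lagrange's formula, multiplying this equation by $\prod_{i\ne j}(s_i-s_j)^4$ gives an arithmetic expression of polynomial length.

If $g$ has no zero, $\Psi$ never holds. If $g$ has a zero, $\Psi$ holds everywhere on every sequence of distinct points on the graph of a suitable $P$. So $\{\neg\Psi\}$ is Erdős–Szekeres exactly when $g$ has no zero. For $d>2$, ignore the additional coordinates. ∎

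## References

[1] A. Adibelli and I. Tomon. Ramsey theory of low-degree semialgebraic relations. arXiv:2602.18316, 2026.

[2] S. Basu, R. Pollack and M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd edition. Springer, 2006.

[3] P. Bergsträßer, M. Ganardi, A. W. Lin and G. Zetzsche. Ramsey quantifiers in linear arithmetics. POPL 2024; arXiv:2311.04031.

[4] B. Bukh and J. Matoušek. Erdős–Szekeres-type statements: Ramsey function and decidability in dimension 1. *Duke Math. J.* 163:2243–2270, 2014.

[5] J. Canny. Some algebraic and geometric computations in PSPACE. In *Proc. 20th ACM STOC*, 1988.

[6] A. Chernikov, S. Starchenko and M. E. M. Thomas. Ramsey growth in some NIP structures. *J. Inst. Math. Jussieu* 20, 2021.

[7] G. E. Collins. Quantifier elimination for real closed fields by cylindrical algebraic decomposition. In *Lecture Notes in Comput. Sci.* 33, Springer, 1975.

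[8] D. Conlon, J. Fox, J. Pach, B. Sudakov and A. Suk. Ramsey-type results for semi-algebraic relations. *Trans. Amer. Math. Soc.* 366:5043–5065, 2014.

[9] J. Cowles. The theory of Archimedean real closed fields in logics with Ramsey quantifiers. *Fund. Math.* 103, 1979.

[10] M. Eliáš, J. Matoušek, E. Roldán-Pensado and Z. Safernová. Lower bounds on geometric Ramsey functions. *SIAM J. Discrete Math.* 28, 2014; arXiv:1307.5157.

[11] Z. Jin and I. Tomon. Ramsey numbers of semi-algebraic and semi-linear hypergraphs. arXiv:2208.01010, 2022.

[12] P. Koiran. The real dimension problem is $\mathrm{NP}_{\mathbb R}$-complete. *J. Complexity* 15, 1999.

[13] A. Pór. Universality of vector sequences and universality of Tverberg partitions. arXiv:1805.07197, 2018.

[14] D. A. Rosenthal. *The classification of the order indiscernibles of real closed fields and other theories.* PhD thesis, University of Wisconsin–Madison, 1981.

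[15] V. Weispfenning. The complexity of linear problems in fields. *J. Symbolic Comput.* 5, 1988.
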